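\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\He}{H_{\mathrm{eff}}}
\newcommand{\Le}{\widehat{L}_\lambda}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\second}{II}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
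\newtheorem{lem}{Lemma}

\begin{document}

\title{Quantum dynamics of a particle constrained to a submanifold: existence of the limit and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a charged quantum particle held near a compact submanifold of Euclidean space, of any codimension, by a potential $\lambda^4W$ with a nondegenerate minimum there. We prove that the motion along the submanifold has a limit as $\lambda\to\infty$ if and only if the normal frequencies, and the eigenvalues of the resonant cubic part of $W$, are constant. For constant frequencies without resonances of order three or five (there are none in codimension one), we show that the approximation studied by de Oliveira has error $O((1+|t|)\lambda^{-2})$. This is optimal in $\lambda$, in $t$, and in the regularity required of the data. For arbitrary $W$, we reduce the motion to an elliptic system on the submanifold without any gap condition.
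\end{abstract}

\section{Introduction}

Let $\Sigma\subset\R^{d+m}$ be a smooth compact connected submanifold without boundary, of dimension $d\ge1$ and codimension $m\ge1$. A spinless charged particle that is held near $\Sigma$ by a strong force obeys the Schr\"odinger equation $i\partial_t\psi=H_\lambda\psi$, where
\begin{equation}\label{H}
H_\lambda=(i\grad+A)^2+V+\lambda^4W .
\end{equation}
Here $A$ and $V$ are the magnetic and electric potentials, $\lambda$ is large, and $W$ has a nondegenerate minimum, equal to zero, along $\Sigma$. We are interested in two questions. For which $W$ does the motion along $\Sigma$ have a limit as $\lambda\to\infty$? How fast is the convergence?

Froese and Herbst \cite{FH} proved convergence, without a rate, when $A=0$ and $W$ is exactly quadratic in the normal directions with constant frequencies. De Oliveira \cite{dO} treated surfaces in $\R^3$ with a magnetic field. In terms of the signed distance $y$ to the surface, his potentials have the form
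\begin{equation}\label{Wab}
W=\omega^2y^2+ay^3+by^4+O(y^5),
\end{equation}
where $\omega$, $a$ and $b$ are required to be constant. He compares the motion with the one generated by a truncated Hamiltonian, and states an error $O(\lambda^{-1+\epsilon})$ on bounded time intervals. His comparison takes place on the normal bundle, and the transfer to $\R^3$ costs a further $O(\lambda^{-1/4})$.

For hypersurfaces our answers are as follows. The limit exists \emph{if and only if} $\omega$ is constant; the functions $a$ and $b$ are arbitrary. In that case the error in de Oliveira's comparison is $O((1+|t|)\lambda^{-2})$ for all times, directly in Euclidean space, and this cannot be improved. In higher codimension there is exactly one more obstruction to the existence of the limit. It comes from Fermi resonances $\omega_\alpha=\omega_\beta+\omega_\gamma$ among the normal frequencies, and it acts on the time scale $\lambda^{-1/2}$. When there is no limit, the motion can still be described to any accuracy by a $\lambda$-dependent system of equations on $\Sigma$.

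The formal theory goes back to Jensen and Koppe \cite{JK} and da Costa \cite{daC}; see Maraner \cite{Ma} and Mitchell \cite{Mi} for general expansions. Kaplan, Maitra and Heller \cite{KMH} observed formally that the finer shape of the well affects the limit. The force created by a varying frequency is known from classical mechanics \cite{RU} and from semiclassical wave packets \cite{DT}. Norm resolvent convergence for thin magnetic layers with hard walls is proved in \cite{KRT}.

The strongest rigorous results that we know come from adiabatic perturbation theory. Wachsmuth and Teufel \cite{WT} allow wells of varying shape and obtain an error which is $O(|t|/\lambda)$ in our units, for data in a $\lambda$-dependent subspace attached to a simple isolated eigenvalue band. For compact fibres, Lampart and Teufel \cite{LT} and Haag and Lampart \cite{HL} reach arbitrary order, and \cite{HLT} applies this to magnetic waveguides. These works assume a spectral gap and an energy cutoff, and their effective Hamiltonians depend on $\lambda$. On one fixed isolated band our expansion is of the same kind as theirs. What we add is the exact criterion for a limit, including the resonant case (Theorem \ref{t:limit}), an estimate for all bands at once in the optimal norm (Theorem \ref{t:rate} and Proposition \ref{p:sharp}), and a reduction that needs no gap (Theorem \ref{t:all}).

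The results are stated in Section \ref{s:main}. In Section \ref{s:coord} we expand the Hamiltonian. Sections \ref{s:av} and \ref{s:energy} contain the lemmas on averaging and the energy bounds. We prove the three theorems in Sections \ref{s:p1}, \ref{s:p2} and \ref{s:p3}, and the lower bounds in Section \ref{s:lower}.

\section{Main results and method of proof}\label{s:main}

We first move the problem to the normal bundle, as in \cite{FH,dO}. Write $(\sigma,n)$ for the points of $N\Sigma$ and $N\Sigma_c$ for the set where $|n|<c$. Fix $\delta>0$ so small that $(\sigma,n)\mapsto\sigma+n$ identifies $N\Sigma_\delta$ with a neighborhood of $\Sigma$. Throughout the paper we assume the following.

\emph{The potentials $A$, $V$, $W$ are real and smooth on $N\Sigma_\delta$. On $\Sigma$ we have $W=0$ and $dW=0$, and the Hessian of $W$ is positive definite on the normal spaces. For $\lambda\ge1$, $H_\lambda$ is a self-adjoint operator in $L^2(\R^{d+m})$ that extends the operator \eqref{H} on $C_0^\infty(N\Sigma_\delta)$.}

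Nothing is assumed away from $\Sigma$. Let $\cH=L^2(N\Sigma,\dvol_\Sigma dn)$, let $\second_n$ be the Weingarten map in the direction $n$, and set
\[
\rho=\det(1-\second_n),\qquad \gamma=\int_0^1\langle A(\sigma+rn),n\rangle\,dr .
\]
The formula
\[
(U_\lambda\psi)(\sigma+n)=\lambda^{m/2}e^{i\gamma(\sigma,n)}\rho(\sigma,n)^{-1/2}\psi(\sigma,\lambda n)
\]
maps $L^2(N\Sigma_{\lambda\delta})\subset\cH$ unitarily onto $L^2(N\Sigma_\delta)\subset L^2(\R^{d+m})$. Extend it in any way to a unitary map $\cH\to L^2(\R^{d+m})$ and put $L_\lambda=U_\lambda^*H_\lambda U_\lambda$. We will use only the self-adjointness of $L_\lambda$ and its action on $C_0^\infty(N\Sigma_{\lambda\delta})$. Hence our results also apply to the operator called $L_\lambda$ in \cite{dO}.

Let $W_j$ be the term of degree $j$ in the Taylor series of $W$ in $n$. We will see that $L_\lambda$ formally equals, up to $O(\lambda^{-1})$,
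\begin{equation}\label{L0}
\boxed{L_{0,\lambda}=\lambda^2H_O+\lambda W_3+W_4+H_\Sigma,}
\end{equation}
where
\[
H_O=-\Delta_n+W_2,\qquad H_\Sigma=(i\nabla+A_\Sigma)^*(i\nabla+A_\Sigma)+V|_\Sigma+K+Z .
\]
Here $\nabla$ is the horizontal derivative given by the normal connection, and $A_\Sigma$ is the pull-back to $\Sigma$ of the one-form $A$. If $n=\sum y_\alpha\nu_\alpha$ in an orthonormal frame, then
\[
K=\sum_\alpha\Big(\tfrac14(\tr\second_{\nu_\alpha})^2-\tfrac12\tr(\second_{\nu_\alpha}^2)\Big),\qquad
Z=i\sum_\alpha (dA)_\sigma(n,\nu_\alpha)\,\partial_{y_\alpha}.
\]
For a surface in $\R^3$ we have $Z=0$, and \eqref{L0} is the Hamiltonian $H_\Sigma+\lambda^2H_{O,\lambda}$ of \cite{dO}. We let $L_{0,\lambda}$ be any self-adjoint operator in $\cH$ that extends \eqref{L0} on $C_0^\infty(N\Sigma_{\lambda\delta})$.

At each point of $\Sigma$ we can diagonalize $W_2=\sum\omega_\alpha^2y_\alpha^2$, with $0<\omega_1\le\dots\le\omega_m$. Our first condition is:
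\begin{enumerate}
\item[(H1)] The frequencies $\omega_1,\dots,\omega_m$ are constant on $\Sigma$.
\end{enumerate}
If it holds, each eigenvalue $E$ of $H_O$ (a \emph{level}) defines a vector bundle $\cE_E$ of finite rank over $\Sigma$. Let $P_E$ be the eigenprojection, and set
\[
R_E=(H_O-E)^{-1}(1-P_E),\qquad H_F=\bigoplus_EP_EW_3P_E .
\]
The operator $H_F$ acts in each fibre separately. It vanishes unless there is a Fermi resonance $\omega_\alpha=\omega_\beta+\omega_\gamma$ (possibly with $\beta=\gamma$). Our second condition is:
\begin{enumerate}
\item[(H2)] For each $E$, the eigenvalues of $H_F$ on the fibres of $\cE_E$ are constant on $\Sigma$.
\end{enumerate}
If it holds, $\cE_E$ splits into smooth eigenbundles $\cE_{E,f}$ on which $H_F=f$. Denote the projections by $P_{E,f}$ and define
\begin{equation}\label{Heff}
\boxed{\He=\bigoplus_{E,f}P_{E,f}\,(H_\Sigma+W_4-W_3R_EW_3)\,P_{E,f}.}
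\end{equation}
Each summand is a symmetric differential operator on $\Sigma$ with principal symbol $|\xi|^2$, so it is self-adjoint on $H^2(\Sigma;\cE_{E,f})$. For quadratic $W$ and $A=0$, this is the averaged Hamiltonian of \cite{FH}. The operators $H_O$, $H_F$ and $\He$ commute, and we set
\[
\Le=\lambda^2H_O+\lambda H_F+\He .
\]

\begin{thm}\label{t:limit}
The following are equivalent.
\begin{enumerate}[\rm (a)]
\item Conditions {\rm(H1)} and {\rm(H2)} hold.
\item There are a self-adjoint operator $H'$, and self-adjoint operators $N_\lambda$ that act in each fibre separately, such that for all $\psi\in\cH$ and $T>0$,
\[
\lim_{\lambda\to\infty}\sup_{t\in[0,T]}\|e^{-itL_\lambda}\psi-e^{-itN_\lambda}e^{-itH'}\psi\|=0 .
\]
\item For all $\psi\in\cH$ and $F\in C(\Sigma)$, the expected value $\langle e^{-itL_\lambda}\psi,Fe^{-itL_\lambda}\psi\rangle$ converges along some sequence $\lambda\to\infty$, uniformly on some interval $[0,T]$ with $T>0$.
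\end{enumerate}
In this case we can take $N_\lambda=\lambda^2H_O+\lambda H_F$ and $H'=\He$. Moreover, for $\psi\in H^2(\Sigma;\cE_E)$, $t\in\R$ and $\lambda\ge1$,
\begin{equation}\label{rate0}
\|e^{-itL_\lambda}\psi-e^{-it\Le}\psi\|\le C_E\,\frac{1+|t|}{\lambda}\,\|\psi\|_{H^2}.
\end{equation}
\end{thm}

In low codimension the criterion is explicit. If $m=1$, then (H2) is automatic. With $W$ as in \eqref{Wab}, the second order perturbation formula for the anharmonic oscillator gives, on the level $(2k+1)\omega$,
\[
\He=H_\Sigma+\frac{a^2}{4\omega^4}+\frac{3(4\omega^2b-5a^2)}{16\omega^4}\,(2k^2+2k+1).
\]
If $m=2$, then (H2) is automatic unless $\omega_2=2\omega_1$. In that case $H_F$ is the coefficient $c(\sigma)$ of $y_1^2y_2$ in $W$ times a fixed nonzero operator with symmetric spectrum, so (H2) says that $c^2$ is constant.

We do not know how $C_E$ grows with $E$ in general. We obtain a complete answer under one more condition:
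\begin{enumerate}
\item[(H3)] $\sum_\alpha k_\alpha\omega_\alpha\ne0$ for all $k\in\Z^m$ with $\sum_\alpha|k_\alpha|\in\{3,5\}$.
\end{enumerate}
This is automatic if $m=1$ or if all frequencies are equal. Together with (H1) it gives $H_F=0$, and hence (H2). For a large constant $c_0$, fixed in Lemma \ref{l:energy}, let
\[
\Lambda=\big(H_O(\He+c_0H_O^2)\big)^{1/2}.
\]
The domain of $\Lambda^2$ contains $C_0^\infty(N\Sigma)$. On a fixed level, $\|\Lambda^s\psi\|$ is equivalent to the norm of $H^s(\Sigma;\cE_E)$.

\begin{thm}\label{t:rate}
Assume {\rm(H1)} and {\rm(H3)}. There is a constant $C$ such that, for all $0\le s\le2$, $\psi\in D(\Lambda^s)$, $t\in\R$ and $\lambda\ge1$,
\begin{align}
\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\|&\le C\Big(\frac{1+|t|}{\lambda^2}\Big)^{s/2}\|\Lambda^s\psi\|,\label{rate1}\\
\|e^{-itL_\lambda}\psi-e^{-it\Le}\psi\|&\le C\Big[\frac1\lambda+\Big(\frac{1+|t|}{\lambda^2}\Big)^{s/2}\Big]\|\Lambda^s\psi\|.\label{rate2}
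\end{align}
\end{thm}

By density, both differences tend to zero for every $\psi\in\cH$ on time intervals of length $o(\lambda^2)$. The next proposition shows that neither the estimates nor the hypotheses can be improved in general.

\begin{prop}\label{p:sharp}
In {\rm(i)} and {\rm(ii)}, let $\Sigma$ be the unit sphere in $\R^3$, let $A=0$ and $V=0$, and let $L_{0,\lambda}$ be the closure of \eqref{L0} on $C_0^\infty(N\Sigma)$.
\begin{enumerate}[\rm (i)]
\item Let $W=y^2+y^6$. There is $c>0$ such that every normalized joint eigenfunction $\psi$ of $H_O$ and $\Delta_\Sigma$ satisfies
\[
\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\|\ge c\,t\lambda^{-2}\|\Lambda^2\psi\|
\]
whenever $t\ge1$ and $t\lambda^{-2}\|\Lambda^2\psi\|\le c$.
\item Let $W=(1+\varepsilon\sigma_3)y^2$ with $\varepsilon>0$ small. There is a smooth, rapidly decaying $\psi$ such that, for every $T>0$,
\[
\liminf_{\lambda\to\infty}\sup_{t\in[0,T]}\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\|>0 .
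\]
\item Assume {\rm(H1)} and {\rm(H3)}. If $\psi\in C^\infty(\Sigma;\cE_E)$ and $W_3\psi\ne0$, then for every $T>0$,
\[
\liminf_{\lambda\to\infty}\lambda\sup_{t\in[0,T]}\|e^{-itL_\lambda}\psi-e^{-it\Le}\psi\|>0 .
\]
\item Suppose that $W_2$ satisfies {\rm(H1)} but not {\rm(H3)}. There are a potential $W$ with this quadratic part, a smooth section $\psi$ of some $\cE_E$, and $t>0$, such that $\lambda\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\|$ has a positive limit.
\end{enumerate}
\end{prop}

In (i) we may choose $\psi$ with $\|\Lambda^2\psi\|$ comparable to $\lambda^2/t$. Thus \eqref{rate1} is attained, up to a constant, for every $s$ and for all $t$ between $1$ and a small multiple of $\lambda^2$. The rate in \cite{dO} is stated for all $\psi\in\cH$. The case $s=0$ and the uniform boundedness principle show that no rate holds in that generality.

Finally we consider arbitrary $W$. Write $W_2=|\Omega n|^2$ with $\Omega(\sigma)$ positive definite. Let $\cF_N$ be the bundle whose fibre consists of the functions $q(n)e^{-\langle n,\Omega n\rangle/2}$, where $q$ is a polynomial of degree at most $N$. It has finite rank and is invariant under $H_O$. Since $\Omega$ is smooth, $\cF_N$ is smooth even where frequencies or levels cross. Let $\Pi_N$ be the orthogonal projection onto $L^2(\Sigma;\cF_N)$, and let $L^{(r)}_\lambda$ be the sum of the first $r$ terms in the expansion of $L_\lambda$ (see \eqref{Lr}).

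\begin{thm}\label{t:all}
Let $k\ge0$ and $M\ge1$ be integers. There are $N\ge k$, $\lambda_0$ and $C$ such that, for $\lambda\ge\lambda_0$, the second order system $H_{N,\lambda}=\Pi_NL_\lambda^{(M+4)}\Pi_N$ is elliptic and self-adjoint on $H^2(\Sigma;\cF_N)$, and
\[
\|e^{-itL_\lambda}\psi-e^{-itH_{N,\lambda}}\psi\|\le C(1+|t|)\lambda^{-M}\|\psi\|_{H^{2M}}
\]
for all $t\in\R$ and $\psi\in H^{2M}(\Sigma;\cF_k)$.
\end{thm}

The proofs in \cite{FH,dO} rest on propagation bounds for the exact solution. We instead construct approximate solutions and apply Duhamel's formula, so that only unitarity of the exact evolution is needed. For Theorem \ref{t:limit} we use degenerate perturbation theory and, for the converse, WKB solutions on the time scales $\lambda^{-1}$ and $\lambda^{-1/2}$. For Theorem \ref{t:rate} we use a quantum Birkhoff normal form in the normal variables (compare \cite{Sj,CV}). To lose no regularity, we remove the cubic term by a product of exactly solvable unitary maps. This adapts the kick factorization of symplectic maps from accelerator physics \cite{DGR}. Theorem \ref{t:all} justifies a truncated expansion of Born--Huang type \cite{BH}.

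\section{Coordinate expressions}\label{s:coord}

\subsection{Charts and classes of operators}

A chart $x$ on $\Sigma$ and a local orthonormal normal frame $\{\nu_\alpha\}$ give coordinates $(x,y)$ on $N\Sigma$. Let $\cS$ be the Fr\'echet space of smooth functions on $N\Sigma$ whose derivatives all decay rapidly in $n$. We denote by $\cD^{w,p}$ the space of operators which in every chart are finite sums of monomials
\[
c(x)\,y^\alpha\partial_y^\beta\partial_x^\kappa\qquad\text{with}\qquad|\alpha|+|\beta|+2|\kappa|\le w,\quad|\kappa|\le p,
\]
where $c$ is smooth and independent of $\lambda$. We call $w$ the weight and $p$ the order. A change of frame adds terms $c(x)y_\alpha\partial_{y_\beta}$ to $\partial_x$, so the definition is consistent. An operator is even or odd if it commutes or anticommutes with the reflection $n\mapsto-n$. By the Leibniz rule,
\begin{equation}\label{alg}
\cD^{w,p}\cD^{w',p'}\subset\cD^{w+w',p+p'},\qquad[\cD^{w,p},\cD^{w',p'}]\subset\cD^{w+w'-2,p+p'}.
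\end{equation}
We say that $X\in\cD^{4,2}$ is of \emph{Laplace type} if, in every chart, $X+\Delta_\Sigma$ has order at most one, where $\Delta_\Sigma$ acts on $x$. For such $X$,
\begin{equation}\label{lap}
[X,\cD^{w,p}]\subset\cD^{w+2,p+1}.
\end{equation}
An element of $\cD^{w,p}$ restricts to a differential operator on $\Sigma$, of order at most $p$, from sections of $\cF_N$ to sections of $\cF_{N+w}$. For an operator of Laplace type, the principal symbol of this restriction is the scalar $|\xi|^2$.

\subsection{Hamiltonians}

The horizontal derivatives are
\[
\nabla_j=\partial_{x_j}-\sum_{\alpha,\beta}\langle\nu_\alpha,\partial_j\nu_\beta\rangle\,y_\beta\partial_{y_\alpha}.
\]
They commute with dilations of $y$ and annihilate functions of $|y|$. The map $(\sigma,n)\mapsto\sigma+n$ sends $\nabla_j$ to $(1-\second_n)\partial_j\sigma$ and $\partial_{y_\alpha}$ to $\nu_\alpha$. In this frame the Euclidean metric is therefore block diagonal, with blocks $G_{jk}=\langle(1-\second_n)\partial_j\sigma,(1-\second_n)\partial_k\sigma\rangle$ and the identity. The Euclidean volume is $\rho\dvol_\Sigma dn$.

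Let $A'_j$ and $A'_\alpha$ be the values of $A-d\gamma$ on $\nabla_j$ and $\partial_{y_\alpha}$. From the definition of $\gamma$,
\[
A'_j(x,0)=(A_\Sigma)_j,\qquad A'_\alpha=\tfrac12(dA)_\sigma(n,\nu_\alpha)+O(|y|^2).
\]
Substituting $U_\lambda\psi$ in the quadratic form of \eqref{H} and integrating by parts, we obtain on $C_0^\infty(N\Sigma_{\lambda\delta})$
\begin{equation}\label{L}
L_\lambda=\sum_{j,k}(i\nabla_j+A_j')^*G^{jk}(i\nabla_k+A_k')+\sum_\alpha(i\lambda\partial_{y_\alpha}+A'_\alpha)^2+V+K_\rho+\lambda^4W .
\end{equation}
Here adjoints refer to $\cH$, the functions $A'$, $G^{jk}$, $V$, $K_\rho$, $W$ are evaluated at $(x,y/\lambda)$, and
\[
K_\rho=\rho^{-1/2}\Big(\Delta_n-\sum_{j,k}\nabla_j^*G^{jk}\nabla_k\Big)\rho^{1/2}.
\]
Since $\log\rho=-\tr\second_n-\frac12\tr\second_n^2+O(|n|^3)$, we have $K_\rho(x,0)=K$.

\subsection{\texorpdfstring{Large $\lambda$ expansions}{Large lambda expansions}}

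When \eqref{L} is multiplied out, it is the sum of
\begin{equation}\label{terms}
-\lambda^2\Delta_n,\qquad\lambda^4W(x,y/\lambda),\qquad2i\lambda\sum_\alpha A'_\alpha(x,y/\lambda)\partial_{y_\alpha},
\end{equation}
and finitely many terms $c(x,y/\lambda)X$, where $c$ is smooth and $X$ is an even monomial of weight at most $4$. Taylor expansion of the coefficients gives the partial sums
\begin{equation}\label{Lr}
L^{(r)}_\lambda=\sum_{j=0}^{r-1}\lambda^{2-j}Q_j,
\end{equation}
where $Q_j\in\cD^{j+2,2}$ is symmetric and has the parity of $j$. We have $Q_0=H_O$, $Q_1=W_3$ and $Q_2=H_\Sigma+W_4$. In particular $Q_2$ is of Laplace type.

Fix $\eta_0\in C_0^\infty([0,\delta))$ with $0\le\eta_0\le1$ and $\eta_0=1$ near $0$, and let $\eta=\eta_0(|n|/\lambda)$.

\begin{lem}[Approximate solutions]\label{l:duh}
For each $r\ge3$ there are finitely many $X_i\in\cD^{r+2,2}$ such that, for $u\in\cS$ and $\lambda\ge1$,
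\begin{equation}\label{cons}
\|L_\lambda\eta u-\eta L_\lambda^{(r)}u\|\le\lambda^{2-r}\sum_i\|X_iu\| .
\end{equation}
If $u(\tau)$ is continuously differentiable with values in $\cS$, then
\[
\begin{split}
\|e^{-itL_\lambda}u(0)-u(t)\|\le{}&|t|\sup_\tau\Big(\|(L_\lambda^{(r)}-i\partial_\tau)u\|+\lambda^{2-r}\sum_i\|X_iu\|\Big)\\
&+C\lambda^{-r}\sup_\tau\big\||n|^ru\big\|,
\end{split}
\]
where $\tau$ lies between $0$ and $t$. The same holds for $L_{0,\lambda}$, with $Q_j$ replaced by $0$ for $j\ge3$.
\end{lem}

\begin{proof}
We work in finitely many charts. On the support of $\eta$, the Taylor remainders of the last two terms in \eqref{terms} and of $c(x,y/\lambda)X$, applied to $u$, are bounded pointwise by $C\lambda^{2-r}$ times
\[
|y|^{r+2}|u|,\qquad|y|^{r-1}|\partial_yu|,\qquad|y|^{r-2}|Xu|,
\]
respectively. Since $\nabla_j\eta=0$, we have $|[L_\lambda,\eta]u|\le C(\lambda|\partial_yu|+|u|)$. This commutator is supported where $|y|\ge c\lambda$, so it obeys the same bounds. This proves \eqref{cons}. The second estimate follows from $1-\eta\le C\lambda^{-r}|n|^r$ and Duhamel's formula
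\begin{equation}\label{duh}
\eta u(t)-e^{-itL_\lambda}\eta u(0)=i\int_0^te^{-i(t-\tau)L_\lambda}(L_\lambda-i\partial_\tau)\eta u(\tau)\,d\tau .
\end{equation}
For $L_{0,\lambda}$ the only error in \eqref{cons} is the commutator.
\end{proof}

\section{Averaging in the normal directions}\label{s:av}

In this section we assume (H1). The eigenspaces of $\Omega$ then form smooth bundles, so we can use \emph{adapted} charts, in which $H_O=\sum(-\partial_{y_\alpha}^2+\omega_\alpha^2y_\alpha^2)$. Let $\mathsf a^*$ and $\mathsf a$ be the creation and annihilation operators. The monomial $c(x)\mathsf a^{*\alpha}\mathsf a^\beta\partial_x^\kappa$ is an eigenvector of $[H_O,\,\cdot\,]$ with eigenvalue $2\omega\cdot(\alpha-\beta)$. Thus every $X\in\cD^{w,p}$ is a finite sum
\begin{equation}\label{theta}
X=\sum_\theta X_\theta,\qquad X_\theta\in\cD^{w,p},\qquad[H_O,X_\theta]=\theta X_\theta .
\end{equation}
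This decomposition is unique, and therefore independent of the chart. We define
\[
\overline X=X_0,\qquad\widetilde X=-\sum_{\theta\ne0}\theta^{-1}X_\theta .
\]
Both belong to $\cD^{w,p}$. Since $X_\theta$ maps the level $E$ to the level $E+\theta$,
\begin{equation}\label{hom}
[H_O,\widetilde X]=\overline X-X,\qquad\overline XP_E=P_EXP_E,\qquad\widetilde XP_E=-R_EXP_E .
\end{equation}
If $X$ is symmetric, then $\widetilde X$ is skew-symmetric. If $X$ is of Laplace type, so is $\overline X$. If (H3) holds and $X$ is odd of weight at most $5$, then $\overline X=0$, because the vectors $\alpha-\beta$ that occur have $\ell^1$-norm $1$, $3$ or $5$.

The next lemma provides a substitute for $\exp(\widetilde Q_1/\lambda)$ whose commutator series terminates.

\begin{lem}[Cubic transformation]\label{l:kick}
There are unitary operators $\Theta=\Theta_\lambda$ on $\cH$ with the following properties.
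\begin{enumerate}[\rm (i)]
\item For $u\in\cS$, both $\Theta u$ and $\Theta^*u$ are smooth $\cS$-valued functions of $1/\lambda\in[0,1]$. We have $\Theta u=u+\lambda^{-1}\widetilde Q_1u+\lambda^{-2}\Theta_2u+O(\lambda^{-3})$ with $\Theta_2\in\cD^{6,0}$.
\item There are finitely many $T_k\in\cD^{3,0}$ with $\|(\Theta-1)u\|\le\lambda^{-1}\sum_k\|T_ku\|$ for $u\in\cS$.
\item If $X\in\cD^{w,p}$, then $\Theta^*X\Theta$ is a finite sum $\sum_{j\ge0}\lambda^{-j}X^{[j]}$, where $X^{[j]}\in\cD^{w+j,p}$, $X^{[0]}=X$ and $X^{[1]}=[X,\widetilde Q_1]$. If $X$ has the parity of $l$, then $X^{[j]}$ has the parity of $l+j$. The same holds for $\Theta X\Theta^*$, with $-\widetilde Q_1$ in place of $\widetilde Q_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Commutation with $H_O$ acts on Weyl symbols in the normal variables by a Poisson bracket with a quadratic form, and so it preserves homogeneous cubics. Hence the Weyl symbol of $-i\widetilde Q_1$ is a real homogeneous cubic. Cubes of real linear forms span these cubics, and the Weyl quantization of the cube of a linear form is the cube of its quantization. Using a partition of unity we obtain a finite sum
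\[
\widetilde Q_1=i\sum_kT_k,\qquad T_k=c_k(x)\ell_k^3 .
\]
Here $c_k$ is real, smooth and compactly supported in a chart, and in that chart $\ell_k$ is a nonzero real linear combination of the $y_\alpha$ and $i\partial_{y_\alpha}$ with constant coefficients. We set $\Theta=\prod_k\exp(iT_k/\lambda)$, in any fixed order.

A fixed metaplectic operator, which preserves the Schwartz space, transforms $\ell_k$ into $y_1$. It transforms the $k$th factor into multiplication by $\exp(ic_k(x)y_1^3/\lambda)$. This gives (i). Part (ii) follows by telescoping the product.

For (iii) it suffices to treat one factor, with generator $T=c\ell^3$. It commutes with functions of $x$. If $g$ is $y_\alpha$ or $\partial_{y_\alpha}$, then $[g,T]=3c[g,\ell]\ell^2$, where $[g,\ell]$ is a number. If $g=\partial_{x_j}$, then $[g,T]=(\partial_jc)\ell^3$. In both cases $[g,T]$ commutes with $T$, so that
\[
e^{-iT/\lambda}\,g\,e^{iT/\lambda}=g+i\lambda^{-1}[g,T].
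\]
The new term has order zero, its weight exceeds that of $g$ by one, and its parity is opposite to that of $g$. Substituting into a monomial proves (iii).
\end{proof}

\begin{lem}[Removal of the cubic term]\label{l:nf}
Assume {\rm(H1)} and {\rm(H3)}. Then $\He$ is given by an element of $\cD^{4,2}$ of Laplace type, and
\[
\Theta^*L_\lambda^{(4)}\Theta=\Le+Y_2+\lambda^{-1}Y_3+\sum_{j\ge4}\lambda^{2-j}Y_j,
\]
where the sum is finite, $Y_2\in\cD^{4,1}$, $Y_j\in\cD^{j+2,2}$, and $\overline Y_2=\overline Y_3=0$. This remains true, with the same $\Theta$ and $\Le$, if $Q_3$ is replaced by $0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:kick}(iii), the left-hand side is a finite sum $\sum_j\lambda^{2-j}Q_j'$, where $Q'_j\in\cD^{j+2,2}$ has the parity of $j$. We have $Q_0'=H_O$. By (H3),
\[
Q_1'=Q_1+[H_O,\widetilde Q_1]=\overline Q_1=0,\qquad\overline{Q_3'}=0 .
\]
Moreover $Q_2'-Q_2=Q_1^{[1]}+Q_0^{[2]}\in\cD^{4,0}$, so $Q_2'$ is of Laplace type. Comparing the terms of order $\lambda^0$ in $L^{(4)}_\lambda\Theta=\Theta\sum_j\lambda^{2-j}Q_j'$, we find
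\[
Q_2'=Q_2+Q_1\widetilde Q_1+[H_O,\Theta_2].
\]
By \eqref{hom} and \eqref{Heff}, $\overline{Q_2'}=\He$. We take $Y_2=Q_2'-\He$, and $Y_j=Q_j'$ for $j\ge3$.
\end{proof}

\section{Energy bounds}\label{s:energy}

We now show that $\Lambda$ controls the operators $\cD^{w,p}$ uniformly over all levels.

\begin{lem}[Energy bounds]\label{l:energy}
Assume {\rm(H1)} and {\rm(H3)}. For large $c_0$ we have $\He+c_0H_O^2\ge H_O^2$. Moreover, for every integer $j\ge0$ and every $X\in\cD^{3j,j}$, there is $C$ such that
\[
\|Xu\|\le C\|\Lambda^ju\|
\]
whenever $u$ is a finite sum of smooth sections of the bundles $\cE_E$.
\end{lem}

\begin{proof}
Each $X_\theta$ in \eqref{theta} maps distinct levels to orthogonal subspaces. It therefore suffices to consider $u\in C^\infty(\Sigma;\cE_E)$ and to find constants independent of $E$. Note that $E\ge\sum\omega_\alpha>0$.

Choose finitely many real $\chi_i\in C^\infty(\Sigma)$, supported in adapted charts, with $\sum\chi_i^2=1$. Set
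\[
|u|_j=\sum_i\sum_{|\kappa|\le j}E^{j-|\kappa|}\|\partial_x^\kappa(\chi_iu)\| .
\]
In an adapted chart $\partial_x$ commutes with $P_E$, and $\|y^\alpha\partial_y^\beta P_E\|\le CE^{(|\alpha|+|\beta|)/2}$. Writing $Xu=\sum_iX\chi_i(\chi_iu)$, we obtain
\begin{equation}\label{XE}
\|Xu\|\le CE^{w/2-p}|u|_p\qquad\text{for }X\in\cD^{w,p}.
\end{equation}
Since $\He$ is of Laplace type, $-\Delta_\Sigma(\chi_iu)=\chi_i\He u+X_i'u$, where $X_i'\in\cD^{4,1}$ is supported in the $i$th chart. By \eqref{XE}, $E^{j-|\kappa|}\|\partial_x^\kappa X_i'u\|\le CE|u|_{j+1}$ for $|\kappa|\le j$. We now integrate by parts, and apply the elliptic estimates for the scalar operator $\Delta_\Sigma$ to each component of $\chi_iu$. This gives
\[
\langle u,\He u\rangle\ge c|u|_1^2-CE^2\|u\|^2,\qquad|u|_{j+2}\le C_j\big(|\He u|_j+E|u|_{j+1}\big),
\]
with constants that depend neither on $E$ nor on the rank of $\cE_E$.

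Let $J^2=\He+c_0E^2$. For large $c_0$, the first inequality gives $J\ge E$ and $|u|_1\le C\|Ju\|$. The second gives $|u|_{j+2}\le C_j(|J^2u|_j+E|u|_{j+1})$. By induction $|u|_j\le C_j\|J^ju\|$ for all $j$. Since $\Lambda=E^{1/2}J$ on this level, the lemma follows from \eqref{XE} with $w=3j$ and $p=j$.
\end{proof}

On each level $\Lambda^2$ is elliptic and bounded below by $E^3$. Hence $\Lambda$ has compact resolvent, and the spectral subspace $\cH_\lambda$ on which $\Lambda\le\lambda$ consists of finite sums of smooth sections of the $\cE_E$. This subspace is invariant under $\Le$. Also, $\Lambda^2$ agrees on its eigenfunctions with a symmetric element of $\cD^{6,2}$. Thus $\cS\subset D(\Lambda^2)$, and the two operators agree on $\cS$.

\section{Proof of Theorem \ref{t:limit}}\label{s:p1}

The implication (b)$\Rightarrow$(c) holds because $F$ commutes with $e^{-itN_\lambda}$.

\subsection{Sufficiency of (H1) and (H2)}

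Assume (a). By density and unitarity, (b) follows from \eqref{rate0}. It is enough to prove \eqref{rate0} for $\psi\in H^2(\Sigma;\cE_{E,f})$. Set
\[
R'=(H_F-f)^{-1}(P_E-P_{E,f}),\qquad Q=Q_2-Q_1R_EQ_1 .
\]
By (H2), $R'$ is a smooth bundle map. On sections of $\cE_{E,f}$ define
\[
B_1=-R_EQ_1-R'Q,\qquad B_2=-R_E\big((Q_1-f)B_1+Q_2\big).
\]
These are differential operators on $\Sigma$ with values in a fixed $\cF_N$. They have order at most one, since $Q_2$ has scalar principal symbol and $R'P_{E,f}=R_EP_{E,f}=0$. On sections of $\cE_{E,f}$ we have $P_EQ_1=f$ and
\[
P_E\big((Q_1-f)B_1+Q_2\big)=P_EQ-(P_E-P_{E,f})Q=\He .
\]
Consequently
\[
(H_O-E)B_1+Q_1-f=0,\qquad(H_O-E)B_2+(Q_1-f)B_1+Q_2=\He .
\]
With $B=1+\lambda^{-1}B_1+\lambda^{-2}B_2$, these identities give
\[
L^{(3)}_\lambda B-B\Le=\lambda^{-1}\big((Q_1-f)B_2+Q_2B_1-B_1\He\big)+\lambda^{-2}\big(Q_2B_2-B_2\He\big).
\]
The right-hand side has order at most two, because the third order terms of $Q_2B_j$ and $B_j\He$ cancel.

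Let $\phi$ be the spectral component of $\psi$ on which $|\He|\le\lambda^2$, and let $\phi(t)=e^{-it\Le}\phi$. This section is smooth, and by ellipticity
\[
\lambda^2\|\psi-\phi\|+\|\phi(t)\|_{H^2}+\lambda^{-1}\|\phi(t)\|_{H^3}\le C\|\psi\|_{H^2}.
\]
Thus $u=B\phi(t)$ satisfies, for all $t$,
\[
\|u\|_{H^2}+\lambda\|u-\phi(t)\|+\lambda\|(L_\lambda^{(3)}-i\partial_t)u\|\le C\|\psi\|_{H^2}.
\]
Lemma \ref{l:duh} with $r=3$ now gives \eqref{rate0}.

\subsection{Necessity of (H1) and (H2)}

Suppose that (a) fails. We will find a state that moves by a fixed amount in a time that tends to zero.

Consider a smooth Hermitian endomorphism of a bundle of finite rank over $\Sigma$, and suppose that its eigenvalues are not all constant. Then the trace of one of its powers has nonzero differential on an open set. On a smaller open set the number of distinct eigenvalues is constant, so the eigenvalues and eigenprojections are smooth. After shrinking the set again, one of the eigenvalues has nowhere vanishing differential. We apply this observation in two cases.

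\emph{Case 1: (H1) fails.} The eigenvalues of $H_O$ on $\cF_1$ are $\sum_\beta\omega_\beta$ and $\sum_\beta\omega_\beta+2\omega_\alpha$, and they are not all constant. We obtain an open set $\cO$ and a smooth eigenvalue $e$ with $de\ne0$ on $\cO$. Choose $N$ such that $H_O\ge e+1$ on the orthogonal complement of $\cF_N$. Shrink $\cO$ so that the number of distinct eigenvalues on $\cF_N$ is constant. Then the eigenprojection $\Pi$ of $H_O$ for $e$, and $R=(H_O-e)^{-1}(1-\Pi)$, are smooth over $\cO$ on each of the bundles $\cF_j$. Set $\mu=\lambda$.

\emph{Case 2: (H1) holds and (H2) fails on the level $E$.} We obtain an open set $\cO$ and a smooth eigenvalue $e$ of $H_F$ on $\cE_E$, with $de\ne0$. Its eigenprojection $\Pi$ and $R'=(H_F-e)^{-1}(P_E-\Pi)$ are smooth over $\cO$. Set $\mu=\lambda^{1/2}$.

In both cases we may assume that $e$ is the restriction to $\cO$ of a real function $F\in C^\infty(\Sigma)$. For small $\tau$, let $\varphi(\tau,\sigma)$ be the smooth solution of
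\[
\partial_\tau\varphi+|d\varphi|^2+F=0,\qquad\varphi(0,\cdot)=0 .
\]
Put $\tau=\mu t$. Let $\Phi=\mu\varphi$ in Case 1, and $\Phi=\mu\varphi-\lambda^2Et$ in Case 2. From \eqref{L} we find, over $\cO$,
\[
e^{-i\Phi}(L^{(4)}_\lambda-i\partial_t)e^{i\Phi}=
\begin{cases}
\mu^2(H_O-e)+\mu\cT+O(1)&\text{in Case 1},\\
\mu^4(H_O-E)+\mu^2(W_3-e)+\mu\cT+O(1)&\text{in Case 2}.
\end{cases}
\]
Here $O(1)$ is a polynomial in $1/\mu$ whose coefficients lie in $\cD^{5,2}$ and depend smoothly on $\tau$, and
\[
\cT=-i\big(\partial_\tau+2\nabla_{\grad\varphi}+\Delta_\Sigma\varphi\big)+q .
\]
The function $q$ is real. It equals $-2\langle A_\Sigma,d\varphi\rangle$ in Case 2, and in Case 1 it also contains $W_3+2\langle\second_n\grad\varphi,\grad\varphi\rangle$.

Let $\psi\ne0$ be a smooth section of the range of $\Pi$ with compact support in $\cO$. The problem
\[
\Pi v_0=v_0,\qquad\Pi\cT v_0=0,\qquad v_0(0)=\psi
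\]
is a linear ordinary differential equation along the integral curves of $2\grad\varphi$. For small $\tau$, its solution is smooth and compactly supported in $\cO$. In Case 1 set $v=v_0-\mu^{-1}R\cT v_0$. In Case 2 set $v=\sum_{j=0}^3\mu^{-j}v_j$, where
\[
v_1=-R'\cT v_0,\qquad v_2=-R_EW_3v_0,\qquad v_3=-R_E(W_3v_1+\cT v_0).
\]
Then all positive powers of $\mu$ cancel in $(L^{(4)}_\lambda-i\partial_t)e^{i\Phi}v$. For the coefficient of $\mu$ in Case 2, this uses $P_E((W_3-e)v_1+\cT v_0)=\Pi\cT v_0=0$. Furthermore $\lambda^{-2}\|Xe^{i\Phi}v\|\le C$ for each $X\in\cD^{6,2}$. Lemma \ref{l:duh} with $r=4$ shows that, for fixed small $\tau$,
\begin{equation}\label{wkb}
\|e^{-i(\tau/\mu)L_\lambda}\psi-e^{i\Phi}v_0(\tau)\|\le C\mu^{-1}.
\end{equation}

Let $\varrho=\int|v_0|^2dn$. The imaginary part of $\int\overline{v_0}\,\cT v_0\,dn=0$ is the continuity equation $\partial_\tau\varrho+2\divv(\varrho\grad\varphi)=0$. Since $\varphi=-\tau F+O(\tau^2)$, it follows that
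\[
\langle v_0(\tau),Fv_0(\tau)\rangle=\langle\psi,F\psi\rangle-\tau^2\langle\psi,|dF|^2\psi\rangle+O(\tau^3).
\]
Fix a small $\tau>0$. By \eqref{wkb}, the expected value of $F$ decreases by a fixed amount between the times $0$ and $\tau/\mu$, for all large $\lambda$. The functions in (c) are therefore not equicontinuous at $t=0$ along any sequence $\lambda\to\infty$. Thus (c) fails, and the theorem is proved.\qed

\section{Proof of Theorem \ref{t:rate}}\label{s:p2}

Call an operator \emph{small} if it is a finite sum $\sum_{j\ge2}\lambda^{-j}X_j$ with $X_j\in\cD^{3j,j}$. By \eqref{alg} and Lemma \ref{l:kick}(iii), the small operators are closed under sums, products, and conjugation by $\Theta$ or $\Theta^*$. By Lemma \ref{l:energy}, a small operator $X$ satisfies
\begin{equation}\label{small}
\|X\phi\|\le C\lambda^{-2}\|\Lambda^2\phi\|\qquad\text{for }\phi\in\cH_\lambda .
\end{equation}

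Let $L_\sharp$ be either $L_\lambda$ or $L_{0,\lambda}$. In the second case we replace $Q_3$ by $0$. We claim that
\begin{equation}\label{key}
\|e^{-itL_\sharp}\Theta\phi-\Theta e^{-it\Le}\phi\|\le C(1+|t|)\lambda^{-2}\|\Lambda^2\phi\|\qquad\text{for }\phi\in D(\Lambda^2).
\end{equation}
The component of $\phi$ orthogonal to $\cH_\lambda$ has norm at most $\lambda^{-2}\|\Lambda^2\phi\|$, so we may assume that $\phi\in\cH_\lambda$. With the notation of Lemma \ref{l:nf}, set
\[
Y=Y_2+\lambda^{-1}Y_3,\qquad S=\lambda^{-2}\widetilde Y_2+\lambda^{-3}\widetilde Y_3,\qquad B=1+S+\tfrac12S^2 .
\]
Then $\lambda^2[H_O,S]=-Y$ by \eqref{hom}. The operators $S$, $B-1$ and $\sum_{j\ge4}\lambda^{2-j}Y_j$ are small. Hence, up to a small operator,
\begin{equation}\label{res}
\begin{split}
\Theta^*L^{(4)}_\lambda\Theta B-B\Le&=\lambda^2[H_O,B]+YB+[\He,B]\\
&=\tfrac12[Y,S]+\tfrac12YS^2+[\He,B].
\end{split}
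\end{equation}
Since $Y_2,\widetilde Y_2\in\cD^{4,1}$ and $Y_3,\widetilde Y_3\in\cD^{5,2}$, the rules \eqref{alg} and \eqref{lap} give
\begin{gather*}
[Y,S]\in\sum_{j=0}^2\lambda^{-2-j}\cD^{6+j,2+j},\qquad YS^2\in\sum_{j=0}^3\lambda^{-4-j}\cD^{12+j,3+j},\\
[\He,S]\in\lambda^{-2}\cD^{6,2}+\lambda^{-3}\cD^{7,3}.
\end{gather*}
All three are small, and therefore so is \eqref{res}.

We apply Lemma \ref{l:duh} with $r=4$ to $u=\Theta Be^{-it\Le}\phi$. Each of the vectors
\[
(L^{(4)}_\lambda-i\partial_t)u,\qquad\lambda^{-2}X_iu,\qquad\lambda^{-4}|n|^4u,\qquad u-\Theta e^{-it\Le}\phi
\]
has the form $\Theta Xe^{-it\Le}\phi$ with $X$ small. Since $\Lambda$ commutes with $\Le$, the bound \eqref{small} proves \eqref{key}.

Now let $\psi\in D(\Lambda^s)$ and $\mu=\lambda(1+|t|)^{-1/2}\le\lambda$. Let $\phi$ be the spectral component of $\psi$ on which $\Lambda\le\mu$. Then
\begin{equation}\label{split}
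\|\psi-\phi\|+\mu^{-2}\|\Lambda^2\phi\|\le2\mu^{-s}\|\Lambda^s\psi\| .
\end{equation}
The operator $\lambda^{-2}\Theta\Lambda^2\Theta^*$ is small, so $\|\Lambda^2\Theta^*\phi\|\le C\|\Lambda^2\phi\|$. We apply \eqref{key} to $\Theta^*\phi$ for both choices of $L_\sharp$ and subtract. The result is
\[
\|e^{-itL_\lambda}\phi-e^{-itL_{0,\lambda}}\phi\|\le C\mu^{-2}\|\Lambda^2\phi\|,
\]
which together with \eqref{split} proves \eqref{rate1}.

Finally, Lemmas \ref{l:kick}(ii) and \ref{l:energy} give $\|(\Theta-1)e^{-i\tau\Le}\phi\|\le C\lambda^{-1}\|\Lambda\phi\|$ for all $\tau$. This is at most $C\lambda^{-1}\|\Lambda^s\psi\|$ if $s\ge1$, and at most $C\mu^{-s}\|\Lambda^s\psi\|$ if $s\le1$. Combining it with \eqref{key} and \eqref{split}, we obtain \eqref{rate2}.\qed

\section{Proof of Theorem \ref{t:all}}\label{s:p3}

Let $h=1/\lambda$, $r=M+4$ and $w=r+1$, so that $L_\lambda^{(r)}$ maps sections of $\cF_j$ to sections of $\cF_{j+w}$. Let $e$ be twice the maximum over $\Sigma$ of the norm of $H_O$ on $\cF_{k+Mw}$. On the orthogonal complement of $\cF_j$ we have $H_O\ge2(j+1)\min_\Sigma\omega_1$. Choose $j_0\ge k+Mw$ so that this lower bound is at least $2e$, and set $N=j_0+(M+3)w$.

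On $L^2(\Sigma;\cF_N)$ consider
\[
\cK=h^2H_{N,\lambda},\qquad\cK_0=H_O+h^2\sum_{j=0}^N(\Pi_j-\Pi_{j-1})\nabla^*\nabla(\Pi_j-\Pi_{j-1}),
\]
where $\Pi_{-1}=0$. The operator $\cK_0$ commutes with every $\Pi_j$, satisfies $\cK_0\ge H_O$, and has principal symbol $h^2|\xi|^2$. By ellipticity,
\[
\|u\|+h\|u\|_{H^1}+h^2\|u\|_{H^2}\le C\|\cK_0u\| .
\]
In $\cK-\cK_0$, the terms of order $0$, $1$ and $2$ have coefficients of size $h$, $h^2$ and $h^3$, respectively. Therefore
\begin{equation}\label{rel}
\|(\cK-\cK_0)u\|\le Ch\|\cK_0u\| .
\end{equation}
For small $h$, the operator $\cK$ is thus elliptic, and self-adjoint on $H^2$. Let $\chi$ be its spectral projection for $[-e,e]$. By \eqref{rel}, $\|\cK_0\chi\|\le C$.

We first show that the range of $\chi$ hardly reaches the top degrees of $\cF_N$. Let $\Pi_j^\perp=1-\Pi_j$ and $b_j=\|\cK_0\Pi_j^\perp\chi\|\le C$. For $j\ge j_0$,
\[
\cK_0\Pi_j^\perp\chi=\Pi_j^\perp\chi\cK\chi-\Pi_j^\perp(\cK-\cK_0)\Pi^\perp_{j-w}\chi .
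\]
Since $\cK_0\ge2e$ on the range of $\Pi_j^\perp$, this gives $b_j\le\frac12b_j+Chb_{j-w}$. By iteration, $b_{N-w}\le Ch^{M+2}$. The smooth section $u=e^{-itH_{N,\lambda}}\chi\psi$ therefore satisfies $\|u\|_{H^2}\le C\lambda^2\|\psi\|$ and
\[
\|(L_\lambda^{(r)}-i\partial_t)u\|=\|(1-\Pi_N)L_\lambda^{(r)}\Pi_{N-w}^\perp u\|\le C\lambda^2b_{N-w}\|\psi\|\le C\lambda^{-M}\|\psi\| .
\]
Lemma \ref{l:duh} yields the theorem with $\chi\psi$ in place of $\psi$ on the left-hand side.

It remains to estimate $(1-\chi)\psi$. We prove by induction on $l=0,\dots,M$ that
\begin{equation}\label{high}
\|(1-\chi)v\|\le Ch^l\|v\|_{H^{2l}}\qquad\text{for }v\in H^{2l}(\Sigma;\cF_{k+(M-l)w}).
\end{equation}
This is clear for $l=0$. Let $l\ge1$. On the range of $1-\chi$ we have $\|\cK^{-1}\|\le1/e$, while $\|H_O^jv\|\le(e/2)^j\|v\|$. Hence we have the telescoping series
\[
(1-\chi)v=\sum_{j\ge0}\cK^{-j-1}(1-\chi)(\cK-H_O)H_O^jv .
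\]
The section $(\cK-H_O)H_O^jv$ takes values in $\cF_{k+(M-l+1)w}$. By the Leibniz rule, its $H^{2l-2}$ norm is at most $Ch(1+j)^{2l}(e/2)^j\|v\|_{H^{2l}}$. Applying the induction hypothesis to each term and summing, we get \eqref{high}. The case $l=M$ completes the proof.\qed

\section{Lower bounds}\label{s:lower}

In this section we prove Proposition \ref{p:sharp}. For the unit sphere in $\R^3$, with $A=0$, $V=0$ and the outward normal, \eqref{L} reads
\begin{equation}\label{sphere}
L_\lambda=-\lambda^2\partial_y^2-(1+y/\lambda)^{-2}\Delta_\Sigma+\lambda^4W(\sigma,y/\lambda).
\end{equation}

\begin{proof}[Proof of {\rm(i)}]
Here $Q_1=0$, $Q_2=\He=-\Delta_\Sigma$, $Q_3=2y\Delta_\Sigma$ and $Q_4=-3y^2\Delta_\Sigma+y^6$. Let $E$, $q$ and $\mu$ be the eigenvalues of $H_O$, $-\Delta_\Sigma$ and $\Lambda$ on $\psi$. Then $\mu^2=E(q+c_0E^2)$, and we may assume that $\mu\le\lambda$. We have $\overline Q_4\psi=\beta\psi$ with
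\[
\beta=\tfrac32qE+\langle\psi,y^6\psi\rangle .
\]
Since $(E/2)^3\le\langle\psi,y^6\psi\rangle\le CE^3$, the number $\beta$ is comparable to $\mu^2$. Let $v=(1+\lambda^{-3}\widetilde Q_3+\lambda^{-4}\widetilde Q_4)\psi$. All these operators commute with $\Delta_\Sigma$, so \eqref{hom} gives
\[
(L_\lambda^{(5)}-\lambda^2E-q-\lambda^{-2}\beta)v=\big(\lambda^{-1}Q_3+\lambda^{-2}(Q_4-\beta)\big)(v-\psi).
\]
By Lemma \ref{l:energy}, this vector has norm at most $C(\mu/\lambda)^3$. So do $v-\psi$, $\lambda^{-5}y^5v$, and $\lambda^{-3}Xv$ for each fixed $X\in\cD^{7,2}$. Lemma \ref{l:duh} with $r=5$ now shows that, for $t\ge1$,
\[
\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\|\ge|e^{-it\beta/\lambda^2}-1|-Ct(\mu/\lambda)^3 .
\]
If $t\mu^2/\lambda^2$ is small enough, the right-hand side is at least $ct\mu^2/\lambda^2$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We will show that convergence would force the tangential kinetic energy to be too small. Put $h=1/\lambda$, $z=\sigma_3$, $p=-h^2\Delta_\Sigma$, $\cN=-\partial_y^2+y^2-1$, and
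\[
\cK=h^2L_{0,\lambda}-1=\cN+p+\varepsilon zy^2 .
\]
Let $\psi$ be the normalized product of $e^{-y^2/2}$ with a smooth function on $\Sigma$ supported where $|z|\le\varepsilon$. Then $u=e^{-itL_{0,\lambda}}\psi$ is even in $y$. The norms $\|\cK^ju\|=\|\cK^j\psi\|$ are bounded uniformly in $h$, and $\cK$ is elliptic of degree two in $(y,\partial_y,h\partial_x)$. By elliptic regularity, $u\in\cS$, and every polynomial in these operators, applied to $u$, is bounded uniformly in $t$ and $h$.

Below, the constants in $O(\varepsilon)$ and $O(\varepsilon^2)$ are absolute, and $h$ is small depending on $\varepsilon$ and $T$. We have $\|\cK u\|=\|\cK\psi\|=O(\varepsilon^2)$. The operators $\cN$ and $p$ are nonnegative and commute, and $\|y^2u\|\le C(1+\|\cN u\|)$. Hence $\|\cN u\|+\|pu\|=O(\varepsilon)$. The component $u_\perp$ of $u$ orthogonal to the kernel of $\cN$ then satisfies $\|(1+y^2)u_\perp\|=O(\varepsilon)$. Write $\av{X}=T^{-1}\int_0^T\real\langle u,Xu\rangle\,dt$. Splitting off $u_\perp$, we find
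\begin{equation}\label{mom}
\av{y^2}=\tfrac12+O(\varepsilon),\qquad\av{y^2p}=\tfrac12\av{p}+O(\varepsilon^2),\qquad\av{z\cN}=O(\varepsilon^2).
\end{equation}

We first bound $\av{p}$ from below. The operator $D=ih^{-1}[p,z]$ has bounded expected value in $u$, so $\av{ih^{-1}[\cK,D]}=O(h)$. A calculation gives
\[
ih^{-1}[\cK,D]=4h^2\nabla^*(\hess z)\nabla-h^2(\Delta_\Sigma^2z)-2\varepsilon y^2(1-z^2).
\]
Since $\hess z$ is $-z$ times the metric, we get $\varepsilon\av{y^2(1-z^2)}\le2\av{p}+o(1)$. From $\langle zu,\cK u\rangle=O(\varepsilon^2)$ and \eqref{mom} we get $\varepsilon\av{y^2z^2}\le\av{p}+O(\varepsilon^2)$. Adding these inequalities,
\begin{equation}\label{plow}
\av{p}\ge\varepsilon/6-O(\varepsilon^2).
\end{equation}

Now suppose that $\sup_{[0,T]}\|e^{-itL_\lambda}\psi-u\|\to0$ along a sequence. By \eqref{sphere}, $h^2L_\lambda^{(5)}=\cK+1-2hyp+3h^2y^2p$. Let $S=-(1+\varepsilon z)^{-1}p\,\partial_y$ and $B=1+hS$. Then $[\cK,S]=2yp+hY$, where $Y$ is an odd polynomial in $(y,\partial_y,h\partial_x)$ with bounded coefficients. Thus
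\[
L_\lambda^{(5)}B-BL_{0,\lambda}=X+3hy^2pS,\qquad X=Y+3y^2p-2ypS .
\]
By \eqref{cons} with $r=5$,
\[
\frac{d}{dt}\langle e^{-itL_\lambda}\psi,\eta Bu\rangle=i\langle e^{-itL_\lambda}\psi,Xu\rangle+O(h)=i\langle u,Xu\rangle+o(1).
\]
The inner product on the left tends to $1$ at $t=0$ and at $t=T$. Hence $\av{X}\to0$. By parity $\av{Y}=0$, and integration by parts in $y$ gives
\[
\real\langle u,2ypSu\rangle=\|(1+\varepsilon z)^{-1/2}pu\|^2=O(\varepsilon^2).
\]
Therefore $\av{y^2p}=O(\varepsilon^2)$. For small $\varepsilon$ this contradicts \eqref{mom} and \eqref{plow}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Take $t=\tau/\lambda^2$ with $\tau>0$ fixed. By \eqref{key}, $e^{-itL_\lambda}\psi=\Theta e^{-it\Le}\Theta^*\psi+O(\lambda^{-2})$. Hence, by Lemma \ref{l:kick}(i),
\[
\lambda\big(e^{-itL_\lambda}\psi-e^{-it\Le}\psi\big)\to[\widetilde Q_1,e^{-i\tau H_O}]\psi .
\]
The derivative of the limit at $\tau=0$ is $-iW_3\psi\ne0$, so the limit is nonzero for small $\tau$.
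\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Let $k\in\Z^m$ violate (H3). Choose a multi-index $\alpha$ with $|\alpha|=5$, $\alpha_j\ge|k_j|$ and $\alpha_j\equiv k_j\pmod2$. Then $y^\alpha$ contains a monomial $\mathsf a^{*\beta}\mathsf a^{\beta'}$ of degree five with $\beta-\beta'=k$, so its average is nonzero. Take $W=W_2+\chi(x)y^\alpha$, with $\chi$ real, smooth and supported in an adapted chart. We can choose $\chi$ so that $\overline Q_3\ne0$, and then a smooth section $\psi$ of some $\cE_E$ with $\overline Q_3\psi\ne0$.

Here $Q_1=0$, (H2) holds, and $\He=\overline Q_2$. Let $u=(1+\lambda^{-2}\widetilde Q_2+\lambda^{-3}\widetilde Q_3)e^{-it\Le}\psi$. By \eqref{hom},
\[
(L_\lambda^{(4)}-i\partial_t)u=\lambda^{-1}\overline Q_3e^{-it\Le}\psi+O(\lambda^{-2}).
\]
The same calculation with $Q_3$ replaced by $0$, together with Lemma \ref{l:duh}, gives $e^{-itL_{0,\lambda}}\psi=e^{-it\Le}\psi+O(\lambda^{-2})$ for fixed $t$. For $L_\lambda$ we use \eqref{cons} and \eqref{duh}. By \eqref{rate0}, we may replace $e^{-i(t-\tau)L_\lambda}$ by $e^{-i(t-\tau)\Le}$ in the integral, at a cost $O(\lambda^{-2})$. Since $\overline Q_3$ commutes with $H_O$, we obtain
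\[
\lim_{\lambda\to\infty}\lambda\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\|=\Big\|\int_0^te^{i\tau\He}\overline Q_3e^{-i\tau\He}\psi\,d\tau\Big\| .
\]
This is positive for small $t>0$.
\end{proof}

\end{document}
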